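# On the best constants in Garsia's maximal inequality

Claude

*Autonomous unpublished manuscript*

**Abstract:** Arrange $x_1,\dots,x_n$ in uniformly random order, and let $K$ be the largest norm of a partial sum. Garsia's inequality bounds the moments of $K$ in terms of $s=\sum x_i$ and $\sigma^2=\sum\|x_i\|^2$. We prove that $\|K\|_p^2\le\|s\|^2+\sigma^2$ holds for all finite sequences in a Hilbert space if and only if $p\le4$. Thus the best constant in the quadratic form of Garsia's inequality is $1$. When $s=0$, we show that the Brownian bridge gives the best constant for $p=4$ and for every real $p\ge5$. The proofs use cyclic shifts, a decomposition of the path at its maximum, and a reflection principle which needs no symmetry of the steps.

**Contents**

1. Introduction
2. Cyclic shifts and the first four moments
3. Path decomposition for centered sums
4. Comparison with the Brownian bridge
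5. Appendix: Computations for randomly ordered intervals

## 1 Introduction

Let $x_1,\dots,x_n$ be vectors in a Hilbert space, and let $\pi$ be a uniform random permutation of $\{1,\dots,n\}$. Set $S_0:=0$ and
$$S_j:=\sum_{i=1}^j x_{\pi(i)},\qquad K:=\max_{0\le j\le n}\|S_j\|,\qquad s:=\sum_{i=1}^n x_i,\qquad \sigma^2:=\sum_{i=1}^n\|x_i\|^2 .$$
We write $\|K\|_p:=(\mathbb EK^p)^{1/p}$. Garsia proved that every $L^2$ orthogonal series has an almost everywhere convergent rearrangement by means of the following estimate.

**Theorem 1.1** [4, 5] *For each $p\ge2$ there is a finite constant $C_p$ such that $\mathbb EK^p\le C_p(|s|^p+\sigma^p)$ for all $n$ and all real $x_1,\dots,x_n$.*

Chobanyan and Salehi [2] and Levental [9] compared $K$ with randomly signed sums, and Lewko [10] gives a recent account of the rearrangement problem. For the centered quadratic case, the smallest constant we know of in the literature was obtained by martingale methods.

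**Theorem 1.2** [14] *If the $x_i$ are real and $s=0$, then $\mathbb EK^2\le\frac{41}5\sigma^2$.*

To our knowledge, the best constant has not been determined for any $p\ge2$, with or without centering. Our first result determines $C_2$ and identifies a critical exponent.

**Theorem 1.3** *For $0<p\le4$,*
$$\|K\|_p^2\le\|s\|^2+\sigma^2. \tag{1}$$
*Neither coefficient on the right can be decreased. For every $p>4$, (1) fails for some real sequence. In particular, the best value of $C_2$ is $1$.*

For centered sequences, the natural candidate is a standard Brownian bridge $b$. Put $\eta(p):=\sum_{k\ge1}(-1)^{k-1}k^{-p}$ and
$$\rho_p:=\int_0^\infty pz^{p-1}e^{-2z^2}dz=2^{-p/2}\,\Gamma(1+p/2).$$
Kolmogorov's formula $\mathbb P(\sup|b|>a)=2\sum_{k\ge1}(-1)^{k-1}e^{-2k^2a^2}$ gives
$$\kappa_p:=\mathbb E\sup_{0\le t\le1}|b_t|^p=2\eta(p)\rho_p .$$
For example, $\kappa_2=\pi^2/12$ and $\kappa_4=7\pi^4/720$.

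**Theorem 1.4** *Let $s=0$.*

- *(a) If $p=4$ or $p\ge5$, then $\mathbb EK^p\le\kappa_p\sigma^p$, and the constant $\kappa_p$ is best possible.*
- *(b) $\mathbb EK^2\le\frac78\sigma^2$, and the best constant in this inequality is at least $\pi^2/12=0.822\ldots$*

Subtracting $s/n$ from each $x_i$ does not increase $\sigma$, and moves each partial sum by at most $\|s\|$. So part (a) has the following consequence.

**Corollary 1.5** *If $p=4$ or $p\ge5$, then $\|K\|_p\le\|s\|+\kappa_p^{1/p}\sigma$ for all sequences.*

We do not determine the best centered constant for $p<4$ or for $4<p<5$; see Conjecture 4.3.

It suffices to prove the upper bounds for real numbers. Indeed, take coordinates in an orthonormal basis of the real span of the $x_i$, and let $K_\alpha$ be the maximum associated with coordinate $\alpha$. Then $K^2\le\sum_\alpha K_\alpha^2$, so $\|K\|_p^2\le\sum_\alpha\|K_\alpha\|_p^2$ for $p\ge2$. Both $\|s\|^2$ and $\sigma^2$ are additive over coordinates, and (1) for $p=4$ implies it for $p<4$. **From now on the $x_i$ are real.**

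In Section 2 we prove Theorem 1.3 by counting records over cyclic shifts. Section 3 splits a centered path at its maximum and expresses the law of $K$ through the ladder heights on the two sides. In Section 4 we derive an identity of Stein type for the one-sided maximum and prove Theorem 1.4. Three estimates for randomly ordered intervals are proved in the Appendix.

## 2 Cyclic shifts and the first four moments

In this section $s$ is arbitrary. Write $M_j:=\max_{0\le i\le j}S_i$ and $M:=M_n$. Let $h_1,h_2,\dots$ be the nonzero increments of $(M_j)$ in chronological order, and let $H_k:=h_1+\dots+h_k$, with $H_0:=0$.

### 2.1 Counting records over cyclic shifts

The first lemma is classical. With $g=1$ it gives Kac's formula for the expected maximum [7]; see also Spitzer [15].

**Lemma 2.1** *For $1\le j\le n$ and any function $g$,*
$$\mathbb E\big[(M_j-M_{j-1})g(S_j)\big]=\frac1j\,\mathbb E\big[S_j^+g(S_j)\big].$$

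**Proof:** Cyclically shifting the first $j$ steps preserves both the law of the path and the value $y=S_j$. So it is enough to show that the $j$ shifts give values of $M_j-M_{j-1}$ with sum $y^+$.

If $y\le0$, all these values vanish. If $y>0$, repeat the $j$ steps periodically to get a path $(Z_t)_{t\in\mathbb Z}$ with $Z_{t+j}=Z_t+y$, and put $Z_t^*:=\sup_{u\le t}Z_u$. The shift ending at time $t$ gives the value
$$\Big(Z_t-\max_{t-j\le u<t}Z_u\Big)^+=Z_t^*-Z_{t-1}^* .$$
The sum of these values over one period is $y$. $\square$

**Lemma 2.2** *For $p\in\{2,4\}$, we have $\;p\sum_{j=1}^n\frac1j\mathbb ES_j^p=(s^2+\sigma^2)^{p/2}$.*

**Proof:** A given set of $m$ indices lies among the first $j$ with probability $\binom jm/\binom nm$, and
$$\sum_{j=1}^n\frac1j\binom jm\Big/\binom nm=\frac1m .$$
Expanding $S_j^p$, the left side in the lemma becomes $\sum (p/m)\,x_{i_1}\cdots x_{i_p}$. Here the sum is over all $p$-tuples of indices, and $m$ is the number of distinct entries of the tuple.

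For $p=2$, we have $2/m=1+1_{\{i_1=i_2\}}$, which gives $s^2+\sigma^2$.

For $p=4$, let $N_1$ count those of the six pairs of positions that carry equal indices. Let $N_2$ count those of the three perfect matchings that consist of two such pairs. For the multiplicity patterns $1111$, $211$, $22$, $31$ and $4$, the pair $(N_1,N_2)$ equals $(0,0)$, $(1,0)$, $(2,1)$, $(3,0)$ and $(6,3)$. In each case $4/m=1+(N_1+N_2)/3$. The sum is therefore $s^4+(6s^2\sigma^2+3\sigma^4)/3=(s^2+\sigma^2)^2$. $\square$

Define $A_p(x):=\mathbb E\big[p\sum_kh_kH_k^{p-1}\big]$. By Lemma 2.1, $A_p(x)=p\sum_j\frac1j\mathbb E(S_j^+)^p$. Hence
$$A_p(x)+A_p(-x)=(s^2+\sigma^2)^{p/2}\qquad\text{for }p\in\{2,4\}. \tag{2}$$

### 2.2 Proof of Theorem 1.3

By convexity,
$$M^4=\sum_k(H_k^4-H_{k-1}^4)\le4\sum_kh_kH_k^3,$$
so $\mathbb EM^4\le A_4(x)$. The same bound applies to $-x$. Since $K^4\le M^4+(\min_jS_j)^4$, identity (2) gives $\mathbb EK^4\le(s^2+\sigma^2)^2$. This proves (1).

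Taking every $x_i=1/n$ and letting $n\to\infty$ shows that the coefficient of $s^2$ cannot be decreased. It also shows that $C_2\ge1$.

Next fix $s>0$, and take one step equal to $-1$ and $N$ steps equal to $(s+1)/N$. As $N\to\infty$, we have $\sigma^2\to1$. The height just before the negative step converges in law to $(s+1)U$, where $U$ is uniform on $[0,1]$. Thus, for any $p>0$,
$$\liminf_{N\to\infty}\mathbb EK^p\ge\mathbb E\max\{s,(s+1)U\}^p=s^p+\frac1{s+1}\int_0^1\big((s+t)^p-s^p\big)dt .$$
As $s\to\infty$, the right side equals
$$s^p+\frac p2s^{p-2}+\frac{p(p-4)}6s^{p-3}+O(s^{p-4}).$$
On the other hand, $(s^2+\beta)^{p/2}=s^p+\frac{p\beta}2s^{p-2}+O(s^{p-4})$. So a universal bound $\|K\|_p^2\le s^2+\beta\sigma^2$ forces $\beta\ge1$, and with $\beta=1$ it forces $p\le4$. $\square$

**Remark:** By conditioning, (1) gives $\mathbb E\max_j|X_1+\dots+X_j|^2\le\mathbb E(\sum X_i)^2+\sum\mathbb EX_i^2$ for any exchangeable sequence. For independent centered variables, this bound follows from the one-sided inequality of Newman and Wright [12].

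## 3 Path decomposition for centered sums

Throughout Sections 3 and 4, $s=0$ and $\sigma>0$. We first cut the path into blocks which can be permuted freely. We then express $\mathbb EK^p$ in terms of these blocks.

### 3.1 Rising and falling blocks

A *word* is a sequence of distinct indices, identified with the corresponding sequence of steps. A nonempty word is:

- a *rising block* if its sum is positive and all its proper nonempty initial sums are nonpositive;
- a *falling block* if its sum is nonpositive and all its proper nonempty initial sums are strictly less than its sum.

The next lemma is the ladder decomposition which underlies the Wiener–Hopf factorization [3, Chapter XII].

**Lemma 3.1** *Every word, whatever its sum, is in exactly one way a concatenation of rising blocks followed by falling blocks. Either list may be empty.*

**Proof:** Up to the first time of the maximum, cut the path at its strict record times. From then on, cut it at each time at which it is at least as high as at all later times. The pieces are blocks of the stated kinds. Conversely, in any such concatenation the endpoints of the blocks are exactly these times. $\square$

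For the word $\pi$, the rising blocks have sums $h_1,h_2,\dots$. Number the falling blocks *from the end of the path*, call their sums $-d_1,-d_2,\dots$, and put $D_l:=d_1+\dots+d_l$. Since $s=0$, we have $\sum h_k=\sum d_l=M$. Define
$$\mathcal L:=\{0,H_1,H_2,\dots\},\qquad \mathcal R:=\{0,D_1,D_2,\dots\},$$
$$V_L:=\sum_kh_k^2,\qquad V_R:=\sum_ld_l^2,\qquad V:=V_L+V_R .$$
Thus $\mathcal L$ and $\mathcal R$ are the sets of record heights seen from the left and from the right. Both contain $0$ and $M$.

Let $\mathcal G$ be the $\sigma$-field generated by the unordered collection of blocks. The variables $M$, $V_L$ and $V_R$ are $\mathcal G$-measurable. By Lemma 3.1, given $\mathcal G$, each of the two lists of blocks is in uniformly random order.

**Corollary 3.2** *We have*
$$2\,\mathbb EM^2+\mathbb EV=\sigma^2\qquad\text{and}\qquad2\,\mathbb EM^4+2\,\mathbb E[M^2V]\le\sigma^4 .$$

**Proof:** Let $p\in\{2,4\}$. Given $\mathcal G$, apply (2) to the list $(h_k)$. Its entries are positive, so the second term in (2) vanishes, and
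$$\mathbb E\Big[p\sum_k h_kH_k^{p-1}\,\Big|\,\mathcal G\Big]=(M^2+V_L)^{p/2}.$$
Hence $A_p(x)=\mathbb E(M^2+V_L)^{p/2}$.

The path $(S_{n-j})$ is that of a uniform ordering of $-x$, and its record increments are the nonzero $d_l$. So in the same way $A_p(-x)=\mathbb E(M^2+V_R)^{p/2}$. Insert both expressions in (2). $\square$

The following estimates will be applied conditionally on $\mathcal G$. They are proved in the Appendix.

**Proposition 3.3** *Arrange nonnegative numbers with sum $M>0$ and sum of squares $v$ in uniformly random order. Let $\Lambda$ be the set of partial sums, including $0$. For $0\le t\le M$, put*
$$e(t):=\operatorname{dist}(t,\Lambda),\qquad \lceil t\rceil:=\min\big(\Lambda\cap[t,M]\big).$$

- *(a) $\mathbb Ee(t)\le2v/M$ for every $t\in[0,M]$.*
- *(b) For $e:=e(M/2)$, we have $\mathbb Ee\le v/M$ and $\mathbb E[Me-e^2]\le\frac78v$.*
- *(c) Let $\lambda_q:=1$ for $0<q<2$, and $\lambda_q:=q/(q+1)$ for $q\ge2$. Then*
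$$\mathbb E\int_0^Mqt^{q-1}\big(\lceil t\rceil^2-t^2\big)\,dt\le\lambda_qM^qv .$$

### 3.2 Reflection without symmetry

For steps $\pm1$, the law of $K$ is found by repeated reflection [6]. General steps cannot be reflected. Instead we move pieces of the path, as André did in the ballot problem [1], and keep track of all overshoots.

For $k\ge1$, define
$$a_k^L:=\max\ \min_{1\le i\le k}(y_i-y_{i-1}),$$
where $y_0=0$ and the maximum is over all choices with $y_i\in\mathcal L$ for odd $i$ and $y_i\in\mathcal R$ for even $i$. Define $a_k^R$ by exchanging $\mathcal L$ and $\mathcal R$. Both sequences are nonincreasing, start at $M$, and satisfy $0\le a_k\le M/k$.

**Theorem 3.4** *For every $p>0$,*
$$\mathbb EK^p=\sum_{k\ge1}(-1)^{k-1}\,\mathbb E\big[(a_k^L)^p+(a_k^R)^p\big],$$
*and the terms with $k>n$ vanish.*

**Proof:** Fix $a>0$. Let $E_k^+$ be the event that there are times $j_1<\dots<j_k$ with $(-1)^{i-1}S_{j_i}\ge a$ for all $i$. Define $E_k^-$ with the opposite signs.

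On $\{K\ge a\}$, the longest alternating sequences starting with the two signs have lengths which differ by one. Therefore
$$1_{\{K\ge a\}}=\sum_{k\ge1}(-1)^{k-1}\big(1_{E_k^+}+1_{E_k^-}\big). \tag{3}$$
We shall give a bijection between the orderings in $E_k^+$ and the orderings with $a_k^L\ge a$.

Take an ordering in $E_k^+$. Put $\tau_0:=0$, and let $\tau_i$ be the first time $j>\tau_{i-1}$ with $(-1)^{i-1}S_j\ge a$. Write the word as $B_1B_2\cdots B_kZ$, where $B_i$ consists of the steps in $(\tau_{i-1},\tau_i]$. With a bar denoting reversal of order, form the new word
$$B_1B_3B_5\cdots\;Z\;\cdots\overline{B_4}\,\overline{B_2}. \tag{4}$$

Set $z_i:=|S_{\tau_i}|$ in the old path, $t_i:=z_1+\dots+z_i$, and $t_{-1}=t_0:=0$. The sum of $B_i$ is $(-1)^{i-1}(z_{i-1}+z_i)$. Traverse the odd pieces of the new path forwards from its left end, and the even pieces backwards from its right end. Both ends have height $0$, so piece $i$ leads from height $t_{i-2}$ to height $t_i$.

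By the definition of $\tau_i$, piece $i$ stops at the first moment when the height is at least $t_{i-2}+z_{i-1}+a=t_{i-1}+a$. Thus, in terms of the record sets of the new path,
$$t_i=\begin{cases}\min\{y\in\mathcal L:\ y\ge t_{i-1}+a\}&\text{for odd }i,\\ \min\{y\in\mathcal R:\ y\ge t_{i-1}+a\}&\text{for even }i.\end{cases} \tag{5}$$
The greedy recursion (5) can be run for $k$ steps if and only if $a_k^L\ge a$.

Conversely, suppose that $a_k^L\ge a$. Cut the path at its first passages from the left above the levels $t_{i-1}+a$ with $i\le k$ odd. Cut it also at its first passages from the right above these levels with $i\le k$ even. All the levels are at most $M$. So the odd pieces end no later than the first maximum, and the even pieces begin no earlier than the last maximum. The pieces are therefore disjoint, and the word has the form (4).

The computation above, read backwards, shows that $B_1\cdots B_kZ$ lies in $E_k^+$ and has exactly these pieces. Hence the two maps are mutually inverse, and $\mathbb P(E_k^+)=\mathbb P(a_k^L\ge a)$.

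Exchanging the two ends gives $\mathbb P(E_k^-)=\mathbb P(a_k^R\ge a)$. Both events $E_k^\pm$ are empty for $k>n$. Now take expectations in (3) and integrate against $pa^{p-1}da$. $\square$

If $\mathcal L$ and $\mathcal R$ filled $[0,M]$, we would have $a_k=M/k$, and the series would equal $2\eta(p)\mathbb EM^p$. The next corollary bounds the effect of the gaps.

**Corollary 3.5** *For $p\ge4$, put $c_p:=p\,2^{1-p}\big(4\zeta(p-2)-3\big)$. Then*
$$\mathbb EK^p\le2\eta(p)\,\mathbb EM^p+c_p\,\mathbb E[M^{p-2}V]. \tag{6}$$
*Moreover,*
$$\mathbb EK^2\le\tfrac{31}{18}\,\mathbb EM^2+\tfrac78\,\mathbb EV. \tag{7}$$

**Proof:** Orderings with $M=0$ contribute nothing to the series in Theorem 3.4. For odd $k$, use $a_k\le M/k$.

For even $k$, take $y_k=M$. For $i<k$, let $y_i$ be a point of the prescribed set which is nearest to $iM/k$, and call its distance $e_i$. Then $a_k\ge M/k-\sum_{i<k}e_i$, so by convexity
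$$(M/k)^p-a_k^p\le p(M/k)^{p-1}\sum_{i<k}e_i .$$
In the bounds for $a_k^L$ and $a_k^R$ together, each point $iM/k$ is used once with $\mathcal L$ and once with $\mathcal R$. Apply Proposition 3.3(b) when $k=2$, and Proposition 3.3(a) when $k\ge4$. The total error is at most
$$p\Big(2^{1-p}+2\sum_{k=4,6,\dots}k^{2-p}\Big)\mathbb E[M^{p-2}V]=c_p\,\mathbb E[M^{p-2}V].$$
This proves (6).

For $p=2$, monotonicity in $k$ bounds each alternating series by its first three terms. We have $a_3\le M/3$. Also $a_2^L=M/2-e$ with $e=\operatorname{dist}(M/2,\mathcal L)$. Hence the series for $\mathcal L$ is at most
$$M^2-(M/2-e)^2+M^2/9=\tfrac{31}{36}M^2+Me-e^2 .$$
The same holds for $\mathcal R$, and Proposition 3.3(b) gives (7). $\square$

## 4 Comparison with the Brownian bridge

Corollary 3.2 is enough to absorb the terms involving $V$ in (6) and (7) when $p=4$ and $p=2$. For larger $p$, we need a sharp bound on $\mathbb EM^p$ with a remainder of the same kind. We obtain it from an exact identity.

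### 4.1 An identity of Stein type

The maximum $m$ of a standard Brownian bridge satisfies $\mathbb Ef(m)=4\,\mathbb E\int_0^mtf(t)\,dt$. We prove a discrete counterpart, to be used in the manner of Stein's method [16]. For constant $f$ it reduces to the first formula in Corollary 3.2, which is in the spirit of Kingman's second moment identity for queues [8].

**Theorem 4.1** *For every function $f:[0,\infty)\to\mathbb R$,*
$$\sigma^2\,\mathbb Ef(M)=\mathbb E[Vf(M)]+2\,\mathbb E\sum_{k,l}h_kd_l\,f\big(M-\min(H_k,D_l)\big). \tag{8}$$

**Proof:** We work in the commutative algebra generated by $y_1,\dots,y_n$ with the relations $y_i^2=0$. It has the basis $y_J:=\prod_{i\in J}y_i$, for $J\subset\{1,\dots,n\}$. Write $x_J:=\sum_{i\in J}x_i$. The linear maps given by
$$\partial y_J:=x_Jy_J,\qquad\delta y_J:=\Big(\sum_{i\in J}x_i^2\Big)y_J$$
are derivations, and they satisfy $\delta\Psi=\partial^2\Psi$ for $\Psi:=\sum_iy_i$.

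To each word attach the product of its variables. Let $\mathsf U$ be the sum of these monomials over all rising blocks, and $\mathsf F$ the sum over all falling blocks. Put $\mathsf P:=(1-\mathsf U)^{-1}$ and $\mathsf N:=(1-\mathsf F)^{-1}$.

Lemma 3.1 says that $(1-\Psi)^{-1}=\mathsf{PN}$, that is, $\Psi=\mathsf U+\mathsf F-\mathsf{UF}$. Substitute this in $\delta\Psi=\partial^2\Psi$ and multiply by $\mathsf{PN}$. We get
$$(\delta\mathsf U)\mathsf P+(\delta\mathsf F)\mathsf N=(\partial^2\mathsf U)\mathsf P+(\partial^2\mathsf F)\mathsf N+2\mathsf Q,\qquad \mathsf Q:=(\partial\mathsf U)\mathsf P\cdot(-\partial\mathsf F)\mathsf N .$$

Split $\mathsf Q=\mathsf Q_++\mathsf Q_-$, where $\mathsf Q_+$ collects the monomials with $x_J>0$ and $\mathsf Q_-$ those with $x_J\le0$. The other terms involving $\mathsf U$ contain only monomials of the first kind, and those involving $\mathsf F$ only monomials of the second kind. So the equation separates into two. Since $\delta\mathsf P=(\delta\mathsf U)\mathsf P^2$ and $\delta\mathsf N=(\delta\mathsf F)\mathsf N^2$, we obtain
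$$\delta\mathsf P=\mathsf P(\partial^2\mathsf U)\mathsf P+2\mathsf Q_+\mathsf P,\qquad\delta\mathsf N=\mathsf N(\partial^2\mathsf F)\mathsf N+2\mathsf Q_-\mathsf N. \tag{9}$$

For elements $\mathsf X,\mathsf Y$ with coefficients $\mathsf X_J,\mathsf Y_J$, put
$$\langle\mathsf X,\mathsf Y\rangle:=\sum_{J:\,x_J\ge0}\mathsf X_J\mathsf Y_{J^c}f(x_J).$$
Then $n!\,\mathbb Ef(M)=\langle\mathsf P,\mathsf N\rangle$, and
$$\sigma^2\langle\mathsf P,\mathsf N\rangle=\langle\delta\mathsf P,\mathsf N\rangle+\langle\mathsf P,\delta\mathsf N\rangle .$$
Insert (9). The two terms containing $\partial^2$ count orderings with one marked block, weighted by the square of its sum. Together they give $n!\,\mathbb E[Vf(M)]$.

The remaining terms are $2\langle\mathsf Q_+\mathsf P,\mathsf N\rangle$ and $2\langle\mathsf P,\mathsf Q_-\mathsf N\rangle$. They count splittings of the steps into four lists of blocks:

- a list of rising blocks, of total height $u$, whose last block is marked;
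- a further list of rising blocks, of total height $\alpha$;
- a list of falling blocks, of total depth $\beta$;
- a further list of falling blocks, of total depth $w$, whose first block is marked.

The first and fourth lists come from $\mathsf Q$. Concatenating the four lists gives an ordering with a marked rising block $k$ and a marked falling block $l$. It has weight $h_kd_l$ and satisfies
$$H_k=u,\qquad D_l=w,\qquad M=u+\alpha=w+\beta .$$
Each doubly marked ordering arises exactly once. If $u>w$, it belongs to the term with $\mathsf Q_+$, where $f$ is evaluated at $\beta=M-w$. If $u\le w$, it belongs to the term with $\mathsf Q_-$, where $f$ is evaluated at $\alpha=M-u$. This gives (8). $\square$

### 4.2 Moments of the one-sided maximum

**Proposition 4.2** *For all $q>0$, we have $\mathbb EM^q\le\rho_q\sigma^q$. For all $p\ge4$,*
$$\mathbb EM^p+\frac p{4(p-1)}\,\mathbb E[M^{p-2}V]\le\rho_p\sigma^p. \tag{10}$$

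**Proof:** By scaling, assume that $\sigma=1$. For $t\in[0,M]$, let $\lfloor t\rfloor_L$ and $\lceil t\rceil_L$ be $t$ rounded down and up to the set $M-\mathcal L$. Define $\lfloor t\rfloor_R$ and $\lceil t\rceil_R$ from $M-\mathcal R$. The double sum in (8) equals
$$I_f:=\int_0^M\!\!\int_0^Mf\big(\max(\lfloor z\rfloor_L,\lfloor z'\rfloor_R)\big)\,dz\,dz' .$$

First let $0<q\le2$, and take
$$f(y):=e^{2y^2}\int_y^\infty qz^{q-1}e^{-2z^2}dz=\frac q4\int_0^\infty\Big(y^2+\frac w2\Big)^{q/2-1}e^{-w}dw .$$
This function is positive and nonincreasing. It satisfies $f(0)=\rho_q$ and $f'(y)=4yf(y)-qy^{q-1}$. By monotonicity,
$$2I_f\ge2\int_0^M\!\!\int_0^M f(\max(z,z'))\,dz\,dz'=4\int_0^Mtf(t)\,dt=f(M)-\rho_q+M^q .$$
Dropping the nonnegative term $\mathbb E[Vf(M)]$ from (8), we get $\mathbb EM^q\le\rho_q$.

Next let $f(t):=t^q$ for an arbitrary $q>0$. For $0<t\le M$, the set $\{z\in[0,M):\lfloor z\rfloor_L<t\}$ has length $\lceil t\rceil_L$, and likewise for $R$. Therefore
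$$I_f=M^{q+2}-\int_0^Mqt^{q-1}\lceil t\rceil_L\lceil t\rceil_R\,dt .$$
Using $2\lceil t\rceil_L\lceil t\rceil_R\le\lceil t\rceil_L^2+\lceil t\rceil_R^2$, we find
$$2I_f\ge\frac4{q+2}M^{q+2}-\sum_{\star\in\{L,R\}}\int_0^Mqt^{q-1}\big(\lceil t\rceil_\star^2-t^2\big)dt .$$
Given $\mathcal G$, the gaps of $M-\mathcal L$ and of $M-\mathcal R$ are in uniformly random order. So Proposition 3.3(c) and (8) yield
$$\mathbb EM^q\ge\frac4{q+2}\,\mathbb EM^{q+2}+(1-\lambda_q)\,\mathbb E[M^qV]. \tag{11}$$

Since $\lambda_q\le1$ and $\rho_{q+2}=\frac{q+2}4\rho_q$, induction in steps of two extends the bound $\mathbb EM^q\le\rho_q$ to all $q>0$. Finally take $q=p-2\ge2$ in (11). Then $1-\lambda_q=1/(p-1)$, and (10) follows. $\square$

### 4.3 Proof of Theorem 1.4

We use the elementary bound $\eta(p)>1-2^{-p}$.

For $p=4$, we have $c_4=\frac12(4\zeta(2)-3)<1.8<2\eta(4)$. By (6) and Corollary 3.2,
$$\mathbb EK^4\le\eta(4)\big(2\,\mathbb EM^4+2\,\mathbb E[M^2V]\big)\le\eta(4)\sigma^4=\kappa_4\sigma^4 .$$

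For $p\ge5$, both $(p-1)2^{1-p}$ and $4\zeta(p-2)-3$ are positive and decreasing in $p$. Hence
$$\frac{p-1}p\,c_p\le\frac{4\zeta(3)-3}4<0.46<\frac{31}{64}<\frac{\eta(p)}2 .$$
In other words, $c_p\le2\eta(p)\cdot\frac p{4(p-1)}$. Combining (6) and (10) gives
$$\mathbb EK^p\le2\eta(p)\rho_p\sigma^p=\kappa_p\sigma^p .$$

For $p=2$, note that $\frac{31}{36}<\frac78$. So (7) and Corollary 3.2 give
$$\mathbb EK^2\le\tfrac78\big(2\,\mathbb EM^2+\mathbb EV\big)=\tfrac78\sigma^2 .$$

For the lower bounds, take $n$ even, with half of the steps equal to $1$ and half equal to $-1$. Then $K/\sigma$ converges in law to $\sup|b|$ as $n\to\infty$, by the theorem of Gnedenko and Korolyuk [6]. By Fatou's lemma, no constant below $\kappa_p$ is admissible for any $p>0$. $\square$

We expect the restriction on $p$ in part (a) to be unnecessary.

**Conjecture 4.3** *If $s=0$, then $\mathbb EK^p\le\kappa_p\sigma^p$ for every $p\ge2$.*

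**Remark:** The series defining $c_p$ diverges for $p\le3$. To reach $p=2$ through Theorem 3.4, one would need to use cancellation between the even and odd terms.

## 5 Appendix: Computations for randomly ordered intervals

Here we prove Proposition 3.3. We may discard zero terms and scale so that $M=1$. Call the given numbers $h_1,\dots,h_r$, and view them as the lengths of intervals partitioning $[0,1]$. Put $O(t):=\lceil t\rceil-t$. For every ordering,
$$\int_0^1O(t)\,dt=\frac v2,\qquad\int_0^1e(t)\,dt=\frac v4 .$$
Reversing the order shows that $1-\Lambda$ has the same law as $\Lambda$.

Parts (a) and (b) adapt the averaging argument of Lorden [11] to sampling without replacement. For part (c) we need a lemma, whose proof uses Owen's representation of a random order by uniform labels [13].

**Lemma 5.1** *Let $Y_i$ be the total length of the intervals preceding interval $i$. For $q\ge1$,*
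$$\sum_ih_i\,\mathbb E\big[(Y_i+h_i)^{q+1}-Y_i^{q+1}\big]\le v .$$

**Proof:** Let $W_i$ be uniform on $[-h_i/2,h_i/2]$, independently of each other and of the order. The function
$$\phi(z):=\tfrac{q+1}2\big((\tfrac12+z)^q+(\tfrac12-z)^q\big)$$
is even, convex and continuously differentiable on $[-\frac12,\frac12]$. By reversal of the order,
$$\mathbb E\big[(Y_i+h_i)^{q+1}-Y_i^{q+1}\big]=h_i\mu_i,\qquad\mu_i:=\mathbb E\phi\big(Y_i+\tfrac{h_i}2-\tfrac12+W_i\big).$$
The increments on the left telescope, so $\sum_ih_i\mu_i=1$. We shall show that $h_i\ge h_j$ implies $\mu_i\le\mu_j$. Chebyshev's sum inequality with weights $h_i$ then gives $\sum h_i^2\mu_i\le(\sum h_i^2)(\sum h_i\mu_i)=v$, as required.

Order the intervals by independent uniform labels. Given that interval $i$ has label $t$, each other interval precedes it independently with probability $t$. Put $C_t:=\sum_{l\ne i,j}h_l(\xi_l-\frac12)$, where the $\xi_l$ are independent Bernoulli variables with parameter $t$. With $\varepsilon$ an independent fair sign,
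$$\mu_i=\int_0^1\mathbb E\phi\big(C_t+W_i+\varepsilon\tfrac{h_j}2\big)dt+h_j\int_0^1\big(t-\tfrac12\big)\,\mathbb E\phi'(C_t+W_i+W_j)\,dt .$$
The same formula holds with $i$ and $j$ exchanged.

The function $t\mapsto\mathbb E\phi'(C_t+W_i+W_j)$ is nondecreasing and vanishes at $t=\frac12$. So the last integral is nonnegative, and the second term is no larger for $i$ than for $j$.

For the first term, note that $|W_j+\varepsilon h_i/2|$ is uniform on $[\frac{h_i-h_j}2,\frac{h_i+h_j}2]$. The law of $|W_i+\varepsilon h_j/2|$ is a mixture of this law and the uniform law on $[0,\frac{h_i-h_j}2]$, so it is stochastically smaller. Both variables inside the absolute values are symmetric, so they are ordered in the convex order. Thus the first term is also no larger for $i$ than for $j$. $\square$

**Proof of Proposition 3.3:**

**(a).** Fix $0\le z\le t\le1$. Keep the intervals up to $\lceil z\rceil$ in place, and reverse the order of the others. This map is an involution on orderings, so the new overshoot $O'(t)$ has the law of $O(t)$.

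Let $\widetilde O(t-z)$ be the overshoot of level $t-z$ when the original intervals are read from the right. Consider the intervals used in the passage over $z$ from the left, and those used in the passage over $t-z$ from the right. If these two collections are disjoint, then $t+O(z)+\widetilde O(t-z)$ is a partial sum of the new ordering. If they overlap, this number is at least $1$, and $1$ is a partial sum. In both cases $O'(t)\le O(z)+\widetilde O(t-z)$.

Take expectations and integrate over $z\in[0,t]$ to get
$$t\,\mathbb EO(t)\le2\int_0^t\mathbb EO(z)\,dz\le v .$$
Thus $\mathbb Ee(t)\le2v$ for $t\ge\frac12$. Reversal gives the same bound for $t\le\frac12$.

**(b).** Fix $z\in[0,\frac12]$. Move the intervals up to $\lceil z\rceil$ to the right end, in reversed order. This map is a bijection on orderings, since the moved intervals are recovered by first passage over $z$ from the right. Let $e'$ be the distance from $\frac12$ to the new set of partial sums.

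Let $\ell$ be a point of $\Lambda$ nearest to $z+\frac12$. If $\ell\ge\lceil z\rceil$, then $\ell-\lceil z\rceil$ is a new partial sum, so
$$e'\le O(z)+e(z+\tfrac12).$$
Otherwise $\ell<z$, and the same inequality holds because $e(z+\frac12)>\frac12\ge e'$. Averaging over $z$, and using $\mathbb E\int_{1/2}^1e(t)\,dt=v/8$, we obtain
$$\mathbb Ee(\tfrac12)\le2\,\mathbb E\int_0^{1/2}O(z)\,dz+\frac v4 . \tag{12}$$

Let $A$ and $B$ be the distances from $\frac12$ to $\Lambda$ on the left and on the right, both being zero if $\frac12\in\Lambda$. Let $v_-$ and $v_+$ be the sums of the squared lengths of the intervals contained in $[0,\frac12]$ and in $[\frac12,1]$. Then
$$v=v_-+v_++(A+B)^2,\qquad\int_0^{1/2}O(z)\,dz=\frac{v_-+A^2}2+AB .$$
Reversal gives $\mathbb E[v_-+A^2]=v/2-\mathbb E[AB]$. With $e=e(\frac12)=\min(A,B)$, inequality (12) becomes
$$\mathbb Ee\le\tfrac34v+\mathbb E[AB].$$
Both assertions now follow from $(A+B)^2\le v$, since
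$$AB\le\tfrac14(A+B)^2,\qquad AB-e^2=e(A+B-2e)\le\tfrac18(A+B)^2 .$$

**(c).** An interval $[y,y+h]$ of the partition contributes to the integral the amount
$$\psi(y,h):=\int_y^{y+h}qt^{q-1}\big((y+h)^2-t^2\big)dt=\int_y^{y+h}2t\,(t^q-y^q)\,dt ,$$
where the second form comes from integration by parts.

If $0<q\le1$, then $t(t^q-y^q)\le t^q(t-y)\le t-y$ for $y\le t\le1$. Hence $\psi(y,h)\le h^2$, and summing over the intervals proves the bound.

For $q\ge1$, by Lemma 5.1 it is enough to show that
$$\psi(y,h)\le\lambda_q\,h\big((y+h)^{q+1}-y^{q+1}\big). \tag{13}$$

If $1\le q<2$, then $2t(t^q-y^q)\le2(t^{q+1}-y^{q+1})$. The latter function is convex in $t$ and vanishes at $t=y$. Bounding it by its chord gives (13).

If $q\ge2$, the right side of (13) equals $\int_y^{y+h}qt^{q-1}\,th\,dt$. So we must show that
$$\int_y^{y+h}t^{q-1}w(t)\,dt\le0,\qquad w(t):=(y+h)^2-t^2-th .$$
The function $w$ is decreasing, with a single zero $t_0\in(y,y+h)$. Therefore
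$$\int_y^{y+h}t^{q-1}w(t)\,dt\le t_0^{q-2}\int_y^{y+h}t\,w(t)\,dt=-\frac{t_0^{q-2}h^4}{12}<0 .$$
This completes the proof. $\square$
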